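\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rems}{Remark}
\numberwithin{equation}{thm}

\newcommand{\Ai}{$\mathrm{A}_{\infty}$}
\newcommand{\CC}[2]{CC^{\bullet}(#1,#2)}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\msu}{\mu_{\mathrm{su}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}
\title{Strictly Unital \Ai-algebras via Insertion of the Unit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burke proved that, over a commutative ring, the strictly unital
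\Ai-structures on a graded module with a split element are the
Maurer-Cartan elements of a dg-Lie algebra of reduced cochains. We give a
short proof, in which this Lie algebra appears as the annihilator of one
vector in a representation. The vector is the map that inserts the unit
between two tensors. The argument also applies to units that are not split,
and it leads quickly to the results on the curved bar construction,
deformations, and representations.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

To obtain a useful bar construction from a strictly unital \Ai-algebra $A$,
one removes the unit and works with $\ol A=A/(k\cdot 1)$. Unless $A$ is
augmented, this discards part of the operations. Positselski found that the
discarded part survives as a curvature term \cite{Pos11}; see \cite{Lyu13}
for the construction over a commutative ring. Burke based the theory, over
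any commutative ring $k$, on the following result \cite[Theorem 4.7]{Bur18},
which adapts a construction of Schlessinger and Stasheff \cite{SS85}. If $1$
is a split element of $A$, then the reduced cochains $\CC{\ol A}{A}$ form a
Lie subalgebra of $\CC AA$, this subalgebra is preserved by the bracket with
the trivial strictly unital structure $\msu$, and the Maurer-Cartan elements
for the differential $[\msu,-]$ are the strictly unital \Ai-structures
on $A$.

The substance of the theorem is that the reduced cochains are preserved by
$[\msu,-]$, although $\msu$ is not itself reduced. Burke separates each
cochain into its components in $\ol A$ and in $k$, and finds the brackets
among these components and $\msu$, by evaluating on tensors with a unit in
the interior or at either end \cite[Lemma 4.8]{Bur18}. The stability of
reduced cochains is also in earlier work of Lazarev \cite[\S\S3--4]{Laz03},
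where it is approached through a basis of $A$ and derivations of
noncommutative power series, or through the explicit formula for the bracket.

The proof given here evaluates no bracket. The Lie algebra $\CC AA$ acts on
the tensor coalgebra $T$ of the suspension of $A$, and hence on
$\Hom(T\otimes T,T)$. This representation contains the map $P$ that inserts
the unit between two tensors, and an invariant element
$Q=\eps\otimes1-1\otimes\eps$, where $\eps$ is the counit. A single formula,
linear in the cochain, shows that
\[
 f\text{ is reduced}\iff f\cdot P=0,
 \qquad
 \nu\text{ is strictly unital}\iff\nu\cdot P=Q.
\]
The theorem is then formal, because in any representation an operator that
sends a vector to an invariant vector normalizes the annihilator of that
vector. Cochains are not separated into components, and there are no cases
according to the position of the unit. The equation $\msu\circ\msu=0$ is a
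consequence, rather than a separate verification. The splitting is needed
only to define $\msu$.

The maps $P$ and $Q$ are due to Lyubashenko and Manzyuk, whose work on weak
units is the closest to our method. For the bar differential $\nu$ of a
strictly unital \Ai-category they prove, in our notation, that $\nu\cdot Q=0$
and $\nu\cdot P=Q$ \cite[Lemmas 4.2 and 4.3]{LM08}. What we add is to let all
cochains act, to note that the resulting equations characterize reduced and
strictly unital cochains, and to deduce Burke's theorem from this.

The proof is in \S\ref{ss:main}, and uses only the standard
Lemma~\ref{lem:hat}, which we also prove. The remainder of the paper is not
needed for it. There we use $P$ to recover the applications in \cite{Bur18}
to the curved bar construction, morphisms, deformations, and representations.

\section{Notation and conventions}

\begin{enumerate}
\item The ground ring $k$ is commutative and otherwise arbitrary. Modules
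are $\mathbb Z$-graded $k$-modules, with no finiteness or projectivity
assumed. Elements and maps are homogeneous,
$(f\otimes g)(x\otimes y)=(-1)^{|g||x|}f(x)\otimes g(y)$, and commutators are
graded.

\item The suspension of $A$ is $\Pi A$, with $(\Pi A)_n=A_{n-1}$. The element
of $\Pi A$ given by $a\in A$ is written $sa$ or $[a]$.

\item We set $T=T_A=\bigoplus_{n\ge0}(\Pi A)^{\otimes n}$, with projections
$\eps\colon T\to k$ and $\pi\colon T\to\Pi A$. Pure tensors are called
\emph{words}, and $xy$ is the concatenation of the words $x$ and $y$.

\item A sum involving $x',x''$ runs over all factorizations $x=x'x''$, empty
words included, and similarly for three factors. The comultiplication of $T$
is $\Delta x=\sum x'\otimes x''$.
\end{enumerate}

\section{Nonunital \Ai-algebras}

The material in this section is standard; see \cite{Ger63,Sta93}.

\begin{defn}
The module of \emph{cochains} $\CC AB$ consists of the maps $T_A\to\Pi B$
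that vanish on the empty word. For $f\in\CC AA$, the associated coderivation
of $T$ is
\[
 \wh f(x)=\sum(-1)^{|f||x'|}\,x'f(x'')x'''.
\]
It satisfies $\pi\wh f=f$ and $\eps\wh f=0$. The Gerstenhaber product and
bracket are $f\circ g=f\wh g$ and $[f,g]=f\circ g-(-1)^{|f||g|}g\circ f$. An
\emph{\Ai-structure} on $A$ is an element $\nu\in\CC AA_{-1}$ with
$\nu\circ\nu=0$.
\end{defn}

\begin{lem}\label{lem:hat}
We have $\wh{[f,g]}=[\wh f,\wh g]$, and $\wh{f\circ f}=\wh f^{\,2}$ when $f$
is odd.
\end{lem}

\begin{proof}
The terms of $\wh f\wh g(x)$ in which the output of $g$ is an input of $f$
add up to $\wh{f\circ g}(x)$. In the other terms $f$ and $g$ are applied to
disjoint subwords, and applying them in the opposite order changes the sign
by $(-1)^{|f||g|}$. These terms therefore cancel in $[\wh f,\wh g]$, and in
$\wh f^{\,2}$ when $f$ is odd.
\end{proof}

Thus $f\mapsto\wh f$ embeds $\CC AA$ as a graded Lie subalgebra of $\End T$.
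As with any representation, there are induced actions on $T\otimes T$ and on
$\Hom(T\otimes T,T)$, given by
\[
 f^{(2)}=\wh f\otimes1+1\otimes\wh f
 \qquad\text{and}\qquad
 f\cdot R=\wh fR-(-1)^{|f||R|}Rf^{(2)}.
\]
The mixed terms cancel by the sign rule when two of these operators are
commuted, or an odd one is squared, so
\begin{equation}\label{eq:rep}
\begin{aligned}
 {[f,g]}\cdot R&=f\cdot(g\cdot R)-(-1)^{|f||g|}g\cdot(f\cdot R),\\
 (f\circ f)\cdot R&=f\cdot(f\cdot R)\qquad\text{for $f$ odd}.
\end{aligned}
\end{equation}

\begin{defn}
A \emph{Maurer-Cartan element} of a dg-Lie algebra of cochains, with
differential $\delta$, is an element $\mu$ of degree $-1$ such that
$\delta\mu+\mu\circ\mu=0$.
\end{defn}

If $2$ is invertible, this is the equation
$\delta\mu+\frac12[\mu,\mu]=0$. In general the square $\mu\circ\mu$ takes the
place of $\frac12[\mu,\mu]$, as in \cite[\S2]{NR66} and \cite[\S3]{Bur18}.

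\section{Strictly unital \Ai-algebras}

\subsection{Characterization of strictly unital structures}\label{ss:main}

Fix an element $1\in A_0$, and set $e=[1]$ and $\ol A=A/(k\cdot1)$.

\begin{defn}
A cochain is \emph{reduced} if it vanishes on all words containing $e$. By
right exactness of the tensor product, the reduced elements of $\CC AA$ form
the submodule $\CC{\ol A}A$. An element $\nu\in\CC AA_{-1}$ is
\emph{strictly unital} if
\[
 \nu(e[a])=[a]=(-1)^{|a|}\nu([a]e)\qquad\text{for all }a\in A,
\]
and $\nu$ vanishes on the words of length other than two that contain $e$.
\end{defn}

\begin{defn}
The element $1$ is \emph{split} if a map $A\to k$ with $1\mapsto1$ has been
fixed. We then identify $\ol A$ with the kernel of this map, so that $T$ is
the direct sum of $\ol T=T_{\ol A}$ and the span of the words containing $e$.
We write $\msu$ for the unique strictly unital cochain that vanishes on
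$\ol T$. It exists because both unit conditions prescribe the value $e$ on
the word $ee$.
\end{defn}

Burke's theorem is the case $\nu_0=\msu$ of the following.

\begin{thm}\label{thm:main}
Let $A$ be a graded module and $1\in A_0$ any element.
\begin{enumerate}
\item The submodule $\CC{\ol A}A$ is a graded Lie subalgebra of $\CC AA$,
closed under squares of odd elements.
\item If $\nu$ is strictly unital, then $[\nu,-]$ preserves $\CC{\ol A}A$,
and $\nu\circ\nu$ is reduced.
\item If $1$ is split, then $\msu$ is a strictly unital \Ai-structure.
\item If $\nu_0$ is a strictly unital \Ai-structure, then
$(\CC{\ol A}A,[\nu_0,-])$ is a dg-Lie algebra, and $\mu\mapsto\nu_0+\mu$ is a
bijection from its Maurer-Cartan elements to the strictly unital
\Ai-structures on $(A,1)$.
\end{enumerate}
\end{thm}

For the proof, define $P,Q\colon T\otimes T\to T$, of degrees $1$ and $0$, by
\[
 P(x\otimes y)=(-1)^{|x|}xey,
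 \qquad
 Q(x\otimes y)=\eps(x)y-\eps(y)x.
\]
In this notation, the definitions say that $f$ is reduced when $fP=0$, and
that $\nu$ is strictly unital when $\nu P=\pi Q$. Since $\eps\wh f=0$, we
have $Qf^{(2)}=\wh fQ$, that is,
\begin{equation}\label{eq:invariant}
 f\cdot Q=0\qquad\text{for every }f\in\CC AA.
\end{equation}

\begin{lem}\label{lem:key}
A cochain $f\in\CC AA$ is reduced if and only if $f\cdot P=0$. A cochain
$\nu\in\CC AA_{-1}$ is strictly unital if and only if $\nu\cdot P=Q$.
\end{lem}

\begin{proof}
The terms of $\wh fP(x\otimes y)=(-1)^{|x|}\wh f(xey)$ in which $f$ is
applied within $x$ or within $y$ add up to $(-1)^{|f|}Pf^{(2)}(x\otimes y)$.
The remaining terms, in which the inserted $e$ is an input of $f$, give
\begin{equation}\label{eq:key}
 (f\cdot P)(x\otimes y)
 =\sum(-1)^{(|f|+1)|x'|}\,x'\,\bigl(fP(x''\otimes y')\bigr)\,y''.
\end{equation}
In particular $\pi(f\cdot P)=fP$, which proves the ``if'' part of both
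statements. Conversely, \eqref{eq:key} is zero when $fP=0$. When $f=\nu$ has
degree $-1$ and $\nu P=\pi Q$, it is
\[
 \sum x\,\pi(y')\,y''-\sum x'\,\pi(x'')\,y
 =\bigl(xy-\eps(y)x\bigr)-\bigl(xy-\eps(x)y\bigr)=Q(x\otimes y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By the lemma, $\CC{\ol A}A$ is the annihilator of $P$, so (1) follows from
\eqref{eq:rep}. If $\nu$ is strictly unital and $f$ is reduced, then
\eqref{eq:rep} and \eqref{eq:invariant} give
\[
 [\nu,f]\cdot P=\nu\cdot0-(-1)^{|f|}f\cdot Q=0,
 \qquad
 (\nu\circ\nu)\cdot P=\nu\cdot Q=0,
\]
which proves (2). In particular $\msu\circ\msu$ is reduced. It also vanishes
on $\ol T$, because $\wh{\msu}$ does, and this proves (3).

For (4), the derivation $[\nu_0,-]$ has square $[\nu_0\circ\nu_0,-]=0$. The
strictly unital cochains are the solutions of the linear equation
$\nu P=\pi Q$, so they are the sums $\nu_0+\mu$ with $\mu$ reduced of degree
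$-1$. Finally, $(\nu_0+\mu)\circ(\nu_0+\mu)=[\nu_0,\mu]+\mu\circ\mu$.
\end{proof}

\subsection{Curved bar construction}

In this subsection all units are split.

\begin{defn}
For a graded coalgebra $C$ and a map $\xi\colon C\to k$, set
$L_\xi=(\xi\otimes1)\Delta$ and $\ad\xi=L_\xi-(1\otimes\xi)\Delta$. By
coassociativity, $\ad\xi$ is a coderivation. A \emph{curved dg-coalgebra}
$(C,d,\xi)$ consists of a graded coalgebra, a coderivation of degree $-1$,
and a map $\xi$ of degree $-2$, subject to $d^2=\ad\xi$ and $\xi d=0$.
\end{defn}

We use the usual uniqueness property of coderivations: if $G$ is a morphism
of tensor coalgebras and $\Delta E=(E\otimes G+G\otimes E)\Delta$, then
$\pi E=0$ implies $E=0$. Indeed, applying $\eps\otimes\eps$ gives $\eps E=0$,
and iterating $\Delta$ writes each component of $E$ of positive length as a
sum of tensor products having $\pi E$ as a factor.

A strictly unital cochain $\nu$ is freely determined by its restriction to
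$\ol T$. We write this restriction as $\ol\mu-e\xi$, where
$\ol\mu\in\CC{\ol A}{\ol A}$ and $e\xi$ is the map $x\mapsto\xi(x)e$. (In the
notation of \cite{Bur18}, $\nu=\ol\mu+h+\msu$ and $\xi=-s^{-1}h$.) Let $d$ be
the coderivation of $\ol T$ associated to $\ol\mu$.

\begin{cor}\label{cor:bar}
A strictly unital cochain $\nu$ is an \Ai-structure if and only if
$(\ol T,d,\xi)$ is a curved dg-coalgebra.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main}(2), $\nu\circ\nu$ is zero if and only if it is zero
on $\ol T$. Set $Sx=\sum\xi(x'')\,x'\otimes x'''$. On $\ol T$ the definitions
give
\begin{equation}\label{eq:S}
 \wh\nu=d-PS,\qquad QS=\ad\xi,\qquad(\eps\otimes\eps)S=\xi.
\end{equation}
Hence $\nu\circ\nu=\nu d-\pi QS=\pi(d^2-\ad\xi)-e\,\xi d$ on $\ol T$. The two
terms take values in the complementary summands $\Pi\ol A$ and $ke$, and
$d^2-\ad\xi$ is a coderivation.
\end{proof}

The triple $(\ol T,d,\xi)$ is the \emph{curved bar construction}. Since $d$
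and $\xi$ vanish on the empty word, the equations are the same for the tensor
coalgebra without counit.

\begin{defn}
An element $g\in\CC AB_0$ determines a coalgebra morphism $G\colon T_A\to T_B$,
with $Gx=\sum g(x_1)\cdots g(x_r)$ summed over the factorizations of $x$ into
nonempty words. It is an \emph{\Ai-morphism} if $\nu_BG=g\wh\nu_A$, and it is
\emph{strictly unital} if $gP=e(\eps\otimes\eps)$, that is, if $g(e)=e$ and
$g$ vanishes on the longer words containing $e$.

A \emph{morphism of curved dg-coalgebras} $(C,d,\xi)\to(C',d',\xi')$ is a
coalgebra morphism $\gamma$, together with a map $\alpha\colon C\to k$ of
degree $-1$, such that
\[
 d'\gamma=\gamma d+\gamma\ad\alpha,
 \qquad
 \xi'\gamma-\alpha^2=\alpha d+\xi,
\]
where $\alpha^2(x)=\sum\alpha(x')\alpha(x'')$.\footnote{With the sign rule
this is $-(\alpha\otimes\alpha)\Delta$. The square in
\cite[Definition 4.15]{Bur18} should be read with this sign.}
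\end{defn}

\begin{cor}
Let $A$ and $B$ be \Ai-algebras with split strict units, and let
$g\in\CC AB_0$ be strictly unital. Write $g=\ol g-e\alpha$ on $\ol T_A$, with
$\ol g\in\CC{\ol A}{\ol B}$, and let $\ol G$ be the coalgebra morphism
determined by $\ol g$. Then $g$ is an \Ai-morphism if and only if
$(\ol G,\alpha)$ is a morphism between the curved bar constructions.
\end{cor}

\begin{proof}
In a nonzero term of $G(xey)$, the inserted $e$ is a factor by itself, so
$GP=P(G\otimes G)$. With Lemma \ref{lem:key}, this gives
\[
 \nu_BGP=\pi Q(G\otimes G)=gQ,
 \qquad
 g\wh\nu_AP=gQ-gP\nu_A^{(2)}=gQ.
\]
It is therefore enough to compare $\nu_BG$ and $g\wh\nu_A$ on $\ol T_A$.
There $G$ and $\ol G$ differ by words containing $e$, on which $\nu_B$ agrees
with $\msu$. Using also \eqref{eq:S}, we find
\begin{align*}
 \nu_BG&=\nu_B\ol G+\msu G
   =\pi d_B\ol G-e\,\xi_B\ol G-\ol g\ad\alpha+e\,\alpha^2,\\
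 g\wh\nu_A&=gd_A-gPS=\ol gd_A-e\,\alpha d_A-e\,\xi_A.
\end{align*}
The difference is
$\pi(d_B\ol G-\ol Gd_A-\ol G\ad\alpha)
 -e(\xi_B\ol G-\alpha^2-\alpha d_A-\xi_A)$, and the uniqueness property
applies to the map in the first parentheses.
\end{proof}

\subsection{Strictly unital deformation theory}

Let $l=k\oplus\ol l$ be an augmented commutative $k$-algebra that is finitely
generated and projective as a module, with $\ol l$ nilpotent. A
\emph{strictly unital deformation} of $(A,1,\nu_0)$ over $l$ is an $l$-linear
\Ai-structure on $A\otimes l$, strictly unital for $1\otimes1$, that is equal
to $\nu_0$ modulo $\ol l$. In the following the unit need not be split.

\begin{cor}
Let $\nu_0$ be a strictly unital \Ai-structure on $(A,1)$. The map
$\mu\mapsto\nu_0\otimes1+\mu$ is a bijection, natural in $l$, from the
Maurer-Cartan elements of $(\CC{\ol A}A\otimes\ol l,[\nu_0\otimes1,-])$ to
the strictly unital deformations over $l$.
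\end{cor}

\begin{proof}
Since $l$ is finitely generated and projective, the canonical map identifies
$\CC AA\otimes l$ with the $l$-linear cochains of $A\otimes l$, and
$\CC{\ol A}A\otimes l$ with the reduced ones. It respects $\circ$. Apply
Theorem \ref{thm:main}(4) over $l$ to $\nu_0\otimes1$. The structure
$\nu_0\otimes1+\mu$ is equal to $\nu_0$ modulo $\ol l$ exactly when
$\mu\in\CC{\ol A}A\otimes\ol l$.
\end{proof}

\section{Representations of \Ai-algebras}

Let $(A,1,\nu)$ be an \Ai-algebra with split strict unit. We describe a
representation, that is, an \Ai-morphism to an endomorphism algebra, by its
adjoint. For a map $\varphi\colon T\otimes M\to N$, set
$\wt\varphi=(1\otimes\varphi)(\Delta\otimes1)$. By the counit axiom, this is
the only map of comodules $T\otimes M\to T\otimes N$ whose composite with
$\eps\otimes1$ is $\varphi$. The same holds over $\ol T$.

\begin{defn}
For $\lambda\colon T\otimes M\to M$ of degree $-1$, set
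$D=\wh\nu\otimes1+\wt\lambda$. We call $\lambda$ a \emph{representation} if
$\lambda D=0$, and \emph{strictly unital} if
$\lambda(P\otimes1)=\eps\otimes\eps\otimes1$. A \emph{morphism} of strictly
unital representations is a map $\varphi\colon T\otimes M\to N$ of degree $0$
with $\varphi(P\otimes1)=0$ and $\lambda_N\wt\varphi=\varphi D_M$.

On $\ol T\otimes M$, set $\ol D=d\otimes1+\wt\lambda$, which is a
coderivation over $d$. The pair $(\ol T\otimes M,\ol D)$ is a \emph{curved
dg-comodule} if $\ol D^{\,2}=L_\xi\otimes1$. Morphisms of curved dg-comodules
are the comodule maps of degree $0$ that commute with the coderivations.
\end{defn}

\begin{thm}\label{thm:modules}
A strictly unital $\lambda$ is a representation if and only if
$(\ol T\otimes M,\ol D)$ is a curved dg-comodule. Given two strictly unital
representations, a map $\varphi$ of degree $0$ with $\varphi(P\otimes1)=0$ is
a morphism if and only if
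$\wt\varphi\colon\ol T\otimes M\to\ol T\otimes N$ is a morphism of curved
dg-comodules.
\end{thm}

\begin{proof}
A word $xey$ is cut either after or before the inserted $e$, and so
\[
 \wt\lambda(P\otimes1)=-(P\otimes1)(1\otimes\wt\lambda)+1\otimes\eps\otimes1,
 \qquad
 \wt\varphi(P\otimes1)=(P\otimes1)(1\otimes\wt\varphi).
\]
Adding $(\nu\cdot P)\otimes1=Q\otimes1$ to the first equation gives
\[
 D(P\otimes1)
 =\eps\otimes1\otimes1-(P\otimes1)(\wh\nu\otimes1\otimes1+1\otimes D).
\]
Since $\eps\wh\nu=0$ and $(\eps\otimes1)D=\lambda$, it follows that
\[
 \lambda D(P\otimes1)=0,
 \qquad
 \varphi D_M(P\otimes1)=\eps\otimes\varphi=\lambda_N\wt\varphi(P\otimes1).
\]
Thus both conditions may be tested on $\ol T\otimes M$. There
$D=\ol D-PS\otimes1$ by \eqref{eq:S}, so
\[
 \lambda D=(\eps\otimes1)(\ol D^{\,2}-L_\xi\otimes1),
 \qquad
 \lambda_N\wt\varphi-\varphi D_M
 =(\eps\otimes1)(\ol D_N\wt\varphi-\wt\varphi\,\ol D_M).
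\]
Both $\ol D^{\,2}$ and $L_\xi\otimes1$ are coderivations over $d^2=\ad\xi$,
the latter by coassociativity, so their difference is a comodule map. So is
$\ol D_N\wt\varphi-\wt\varphi\,\ol D_M$. Each of these maps is therefore zero
exactly when its composite with $\eps\otimes1$ is zero.
\end{proof}

\begin{ex}
Let $A=k\oplus kz$ be the Koszul complex on $c\in k$, and set $t=[z]$. Then
$\ol T$ has basis the words $t^n$, the coderivation $d$ is zero, and the only
possibly nonzero value of $\xi$ on this basis is $\xi(t)=-c$. With
$\sigma^n=\lambda(t^n\otimes-)$, Theorem \ref{thm:modules} says that a
strictly unital $\lambda$ is a representation exactly when
$\sum_{i+j=n}\sigma^i\sigma^j$ is $-c$ for $n=1$ and is zero for $n\ne1$.
This agrees with \cite[Example 5.9]{Bur18}.
\end{ex}

\end{document}
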